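\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fvac}{\mathcal{F}_{\rm vac}^{\rm PV}}
\newcommand{\fvac}{f_{\rm vac}^{\rm PV}}
\newcommand{\Hdiv}{\dot{H}^1_{\rm div}(\R^3)}
\newcommand{\Pauli}{\mathscr{P}}
\newcommand{\bssigma}{\bm{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short derivation of the Euler-Heisenberg energy]{A short derivation of the magnetic Euler-Heisenberg energy}
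\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac's vacuum responds nonlinearly to a classical magnetic field. Gravejat, Lewin and S\'er\'e proved that, when the field varies slowly, the Pauli-Villars-regulated vacuum energy is given to leading order by the Euler-Heisenberg functional.

We give a short proof of their theorem, with the same rate of convergence and under weaker assumptions. One application of Duhamel's formula compares the heat kernel of the Pauli operator with Mehler's kernel. This yields a non-asymptotic bound on the error in terms of $\|B\|_{L^\infty}$ and $\|\nabla B\|_{L^1}$, and the theorem follows by scaling.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Because of virtual electron-positron pairs, the vacuum of Quantum Electrodynamics reacts to an applied field. For a static magnetic field $B=\curl A$, the reaction is governed by the ground state energy $\mathcal{F}_{\rm vac}(eA)$ of a quantized Dirac field, which depends nonlocally on $A$. Heisenberg and Euler~\cite{HE} computed the energy per unit volume $f_{\rm vac}$ of a \emph{constant} field, and Schwinger~\cite{Schwinger} recovered it by the proper time method. For a variable field, one commonly uses the approximation
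\begin{equation}
\label{eq:local}
\mathcal{F}_{\rm vac}(eA)\simeq\int_{\R^3}f_{\rm vac}\big(e|B(x)|\big)\,dx.
\end{equation}

Gravejat, Hainzl, Lewin and S\'er\'e~\cite{GHLS} gave a rigorous meaning to the left side, using the Pauli-Villars regularization~\cite{PV}. Gravejat, Lewin and S\'er\'e~\cite{GLS} then justified~\eqref{eq:local} for fields of the form $B(\eps x)$, with a relative error $O(\eps)$. They first isolate the part of the operator which may fail to be trace-class, by a fifth order resolvent expansion. They then localize the trace with Gaussians and perform a sixth order expansion around the constant field resolvent, whose terms are estimated one by one. Morellini~\cite{Morellini} adapted these arguments to positive temperature. We are not aware of another proof.

The purpose of this article is to prove the theorem of~\cite{GLS} without any expansion or localization. We work with the heat kernel of the Pauli operator. This route is described at a formal level in~\cite[Sec.~2.4]{GLS}, where it is then set aside in favor of resolvents.

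The tools are classical. The Poincar\'e (or Fock-Schwinger) gauge, Mehler's formula and the diamagnetic inequality all appear in~\cite{GLS}, and so does the idea of estimating the remainder of the potential after integrating over the base point. The comparison of magnetic heat kernels with constant field ones is familiar from the works of Bismut~\cite{Bismut} and Erd\H{o}s~\cite{Erdos}. The closest argument we know is that of Savale~\cite{Savale}, who inserts Mehler's kernel in Duhamel's formula for a Dirac operator on a compact manifold. Approximate kernels carrying the phase of $A$ along a segment are standard in magnetic perturbation theory~\cite{Nenciu} and in short time expansions~\cite{BK}. See also~\cite[Prop.~2.1]{CFFH} for a local constant field approximation in dimension two. Our contribution is to combine these tools into an estimate which is integrated over the whole space, grows only polynomially in time, and involves one derivative of $B$ in $L^1$ (Proposition~\ref{prop:error}).

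The next section contains the definition of the energy and the statement of the results.

\section{Main results}

\subsection{The Pauli-Villars-regulated vacuum energy}

We take $\hbar=c=1$. Since there is no electric potential, we omit it from the notation. The Dirac operator on $L^2(\R^3,\C^4)$ is
$$D_{m,A}=\begin{pmatrix} m&\bssigma\cdot(-i\nabla-A)\\ \bssigma\cdot(-i\nabla-A)&-m\end{pmatrix},$$
where $\bssigma=(\bssigma_1,\bssigma_2,\bssigma_3)$ are the Pauli matrices. The potential belongs to
$$\Hdiv:=\big\{A\in L^6(\R^3,\R^3)\ :\ \div A=0,\ \curl A\in L^2(\R^3)\big\},$$
with norm $\|\curl A\|_{L^2}$. We fix masses $0<m=m_0<m_1<m_2$ and coefficients $c_0=1$, $c_1$, $c_2$ such that
\begin{equation}
\label{eq:PV}
\sum_{j=0}^2c_j=\sum_{j=0}^2c_j\,m_j^2=0,
\end{equation}
and we set
$$T_A:=\frac12\sum_{j=0}^2c_j\big(|D_{m_j,0}|-|D_{m_j,A}|\big).$$
As in~\cite{GLS}, the vacuum energy is defined through the following statement.

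\begin{theorem}[Definition of $\Fvac$ {\cite[Thm.~2.1 (i)--(ii)]{GHLS}}]
\label{thm:def}
For $A\in L^1(\R^3)\cap\Hdiv$, the operator $\tr_{\C^4}T_A$ is trace-class on $L^2(\R^3,\C)$. The functional
$$\Fvac(A):=\tr\big(\tr_{\C^4}T_A\big)$$
has a unique continuous extension to $\Hdiv$.
\end{theorem}

\subsection{Derivation of the Euler-Heisenberg vacuum energy}

The regulated Euler-Heisenberg energy is
\begin{equation}
\label{eq:f}
\fvac(b):=\frac1{8\pi^2}\int_0^\infty\phi(s)\big(sb\coth(sb)-1\big)\frac{ds}{s^3},\qquad \phi(s):=\sum_{j=0}^2c_j\,e^{-sm_j^2}.
\end{equation}
The conditions~\eqref{eq:PV} say that $\phi(0)=\phi'(0)=0$, hence
\begin{equation}
\label{eq:phi}
|\phi(s)|\leq C\min\big(s^2,e^{-sm^2}\big).
\end{equation}
Our main result is an inequality with no small parameter.

\begin{theorem}[Error in the local approximation]
\label{thm:main}
Let $A\in\Hdiv$ be such that $B=\curl A$ satisfies $B\in L^\infty(\R^3)$ and $\nabla B\in L^1(\R^3)$. Then
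\begin{equation}
\label{eq:main}
\boxed{\bigg|\Fvac(A)-\int_{\R^3}\fvac\big(|B(x)|\big)\,dx\bigg|\leq C\big(1+\|B\|_{L^\infty}\big)^{7/2}\|\nabla B\|_{L^1},}
\end{equation}
where $C$ depends only on $m_0$, $m_1$ and $m_2$.
\end{theorem}

\begin{cor}[Slowly varying fields]
\label{cor:main}
Let $A$ be as in Theorem~\ref{thm:main}, let $e>0$ and set $A_\eps(x)=\eps^{-1}A(\eps x)$. Then, for all $\eps>0$,
$$\bigg|\eps^3\Fvac(eA_\eps)-\int_{\R^3}\fvac\big(e|B(x)|\big)\,dx\bigg|\leq C\,e\big(1+e\|B\|_{L^\infty}\big)^{7/2}\|\nabla B\|_{L^1}\;\eps.$$
\end{cor}

\begin{proof}
The field of $eA_\eps$ is $eB(\eps\,\cdot)$. Its supremum is $e\|B\|_{L^\infty}$, and its gradient has $L^1$ norm $e\,\eps^{-2}\|\nabla B\|_{L^1}$. Apply~\eqref{eq:main} and multiply by $\eps^3$.
\end{proof}

The main theorem of~\cite{GLS} (Theorem~2 there) is the same $O(\eps)$ estimate for a continuous, divergence-free field with $B\in L^1\cap L^\infty$ and $\nabla B\in L^1\cap L^6$. Such a field is in $L^2$, so it has a potential in $\Hdiv$ and Corollary~\ref{cor:main} applies.

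\begin{remark}\it
The proof applies unchanged when $\nabla B$ is a finite measure, with $\|\nabla B\|_{L^1}$ replaced by its total variation, so $B$ may have jumps. On the other hand, we do use that $B$ is bounded. We do not address the question, raised in~\cite{GLS}, of convergence under the sole assumption $\int\fvac(|B|)<\infty$.
\end{remark}

\subsection{Strategy of the proof}

Both terms on the left of~\eqref{eq:main} are continuous in $\Hdiv$, so we may assume that $A$ is smooth and integrable. The energy is then an integral of the diagonal $K_s(y,y)$ of the Pauli heat kernel against $\phi(s)s^{-3/2}\,ds\,dy$. Replacing $K_s$ by Mehler's kernel for the constant field $B(y)$ gives exactly the Euler-Heisenberg energy.

Two facts make this replacement easy to control. First, in the Poincar\'e gauge centered at $y$, Mehler's kernel solves the true heat equation up to an explicit multiplicative error, whose integral over $y$ is bounded in terms of $\|\nabla B\|_{L^1}$. Second, the positivity of the Pauli operator removes the factor $e^{s\|B\|_{L^\infty}}$ from the diamagnetic bound on $K_s$. With that factor, the integral over $s$ would converge only for weak fields.

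Besides Theorem~\ref{thm:def} and standard operator theory, we use two classical results.
\begin{itemize}
\item \emph{The diamagnetic inequality}~\cite[Sec.~15]{Simon}: for $A$ smooth and bounded with its derivatives, and $\psi\in L^2(\R^3,\C)$, we have $|e^{-t(-i\nabla-A)^2}\psi|\leq e^{t\Delta}|\psi|$ almost everywhere.
\item \emph{The trace formula}~\cite{Brislawn}: if a trace-class operator on $L^2(\R^3,\C)$ has a continuous kernel, then the diagonal of this kernel is integrable and its integral is the trace.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

For $2\times2$ matrices, $|\cdot|$ is the operator norm. We denote by
$$g_t(x):=(4\pi t)^{-3/2}e^{-|x|^2/(4t)}$$
the free heat kernel. It satisfies $g_t\leq t^{-3/2}$, $g_t\ast g_s=g_{t+s}$ and
\begin{equation}
\label{eq:moments}
|x|^kg_t(x)\leq C\,t^{k/2}g_{2t}(x),\qquad 0\leq k\leq3.
\end{equation}

\subsubsection*{Step 1: Reduction to regular potentials}

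We call $A\in\Hdiv$ \emph{regular} if it is integrable, smooth, and bounded together with all its derivatives. Let us show that it suffices to prove~\eqref{eq:main} for such potentials.

Let $A$ be as in the theorem. Choose a real Schwartz function $\eta$ whose Fourier transform $\widehat\eta(k)=\int\eta(x)e^{-ik\cdot x}dx$ equals $1$ near the origin, and set
$$\eta_n(x):=n^3\eta(nx)-n^{-3}\eta(x/n),\qquad A_n:=\eta_n\ast A.$$
Since $A\in L^6$, the function $A_n$ and all its derivatives are bounded. Since $\widehat{\eta_n}$ vanishes near the origin, $\eta_n=-\Delta\zeta_n$ for a Schwartz function $\zeta_n$. Using $-\Delta A=\curl B$, we find $A_n=\zeta_n\ast\curl B\in L^1$. Thus $A_n$ is regular. Its field $B_n=\eta_n\ast B$ satisfies
$$\|B_n\|_{L^\infty}\leq2\|\eta\|_{L^1}\|B\|_{L^\infty},\qquad\|\nabla B_n\|_{L^1}\leq2\|\eta\|_{L^1}\|\nabla B\|_{L^1}.$$
Moreover $B_n\to B$ in $L^2$, because $\widehat{\eta_n}$ is uniformly bounded and tends to $1$ at every $k\neq0$. Hence $\Fvac(A_n)\to\Fvac(A)$ by Theorem~\ref{thm:def}.

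Next, the series $u\coth u-1=\sum_{\ell\geq1}2u^2/(u^2+\ell^2\pi^2)$ shows that $u\coth u$ is a Lipschitz function of $u^2$. By~\eqref{eq:f} and~\eqref{eq:phi}, we get
$$|\fvac(b)-\fvac(b')|\leq C|b^2-b'^2|,\qquad \fvac(0)=0.$$
So $B\mapsto\int\fvac(|B|)$ is finite and continuous on $L^2$. Therefore~\eqref{eq:main} for the $A_n$ implies~\eqref{eq:main} for $A$, with a larger constant.

From now on $A$ is regular and $b:=\|B\|_{L^\infty}$.

\subsubsection*{Step 2: The heat kernel and Duhamel's formula}

The Pauli operator
\begin{equation}
\label{eq:Pauli}
\Pauli_A:=\big(\bssigma\cdot(-i\nabla-A)\big)^2=(-i\nabla-A)^2-\bssigma\cdot B
\end{equation}
is self-adjoint on $H^2(\R^3,\C^2)$ and non-negative. Consequently $e^{-t\Pauli_A}$ maps $H^{-2}$ to $H^2$, norm-continuously in $t>0$. As $x\mapsto\delta_x$ is continuous with values in $H^{-2}$, the kernel $K_t(x,y)$ of $e^{-t\Pauli_A}$ is jointly continuous on $(0,\infty)\times\R^3\times\R^3$.

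\begin{lemma}[Bound on the heat kernel]
\label{lem:kernel}
For all $t>0$ and $x,y\in\R^3$,
$$|K_t(x,y)|\leq3\big(g_t(x-y)+b^{3/2}\big).$$
\end{lemma}

\begin{proof}
The diamagnetic inequality extends to $\C^2$-valued functions by taking scalar products with constant unit vectors. Since $|e^{t\bssigma\cdot B(x)}|\leq e^{tb}$, Trotter's product formula gives
$$|K_t(x,y)|\leq e^{tb}g_t(x-y).$$
This proves the lemma when $tb\leq1$. When $tb>1$, we put $\tau=1/(2b)$ and use the usual factorization
$$e^{-t\Pauli_A}=e^{-\tau\Pauli_A}\,e^{-(t-2\tau)\Pauli_A}\,e^{-\tau\Pauli_A}.$$
By the previous bound, $e^{-\tau\Pauli_A}$ has norm at most $e^{\tau b}\|g_\tau\|_{L^2}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. The middle factor is a contraction on $L^2$ because $\Pauli_A\geq0$. Hence $|K_t(x,y)|\leq e^{2\tau b}g_{2\tau}(0)\leq3b^{3/2}$.
\end{proof}

\begin{lemma}[Comparison with an approximate solution]
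\label{lem:Duhamel}
Let $y\in\R^3$, and let $t\mapsto u(t,\cdot)$ be a $C^1$ map from $(0,\infty)$ to the $2\times2$ matrix-valued Schwartz functions. Assume that $w(t,z):=u(t,z)/g_t(z-y)$ is bounded for $t\leq1$ and tends to the identity as $(t,z)\to(0,y)$. Then, for all $s>0$ and $x\in\R^3$,
$$|K_s(x,y)-u(s,x)|\leq3\int_0^s\!\int_{\R^3}\big(g_{s-t}(x-z)+b^{3/2}\big)\,\big|(\partial_t+\Pauli_A)u(t,z)\big|\,dz\,dt.$$
\end{lemma}

\begin{proof}
For $0<\delta<s$, Duhamel's formula reads
$$u(s)-e^{-(s-\delta)\Pauli_A}u(\delta)=\int_\delta^se^{-(s-t)\Pauli_A}(\partial_t+\Pauli_A)u(t)\,dt.$$
The integrand is continuous with values in $H^2$, so we may evaluate at $x$ and bound the right side by Lemma~\ref{lem:kernel}. As $\delta\to0$, dominated convergence gives
\begin{multline*}
\big(e^{-(s-\delta)\Pauli_A}u(\delta)\big)(x)\\
=\int_{\R^3}K_{s-\delta}(x,y+\sqrt\delta\,\xi)\,w(\delta,y+\sqrt\delta\,\xi)\,g_1(\xi)\,d\xi\longrightarrow K_s(x,y),
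\end{multline*}
and the lemma follows.
\end{proof}

We will use this lemma together with the bound
\begin{equation}
\label{eq:conv}
\int_{\R^3}\big(g_{s-t}(x-z)+b^{3/2}\big)g_{2t}(z-y)\,dz=g_{s+t}(x-y)+b^{3/2}\leq s^{-3/2}+b^{3/2}.
\end{equation}

\subsubsection*{Step 3: Expression in terms of the heat kernel}

\begin{lemma}[Proper time formula]
\label{lem:proper}
For a regular potential $A$,
\begin{equation}
\label{eq:proper}
\Fvac(A)=\frac1{2\sqrt\pi}\int_{\R^3}\bigg(\int_0^\infty\phi(s)\big(\tr_{\C^2}K_s(y,y)-2g_s(0)\big)\frac{ds}{s^{3/2}}\bigg)dy.
\end{equation}
\end{lemma}

\begin{proof}
The operator $|D_{m_j,A}|$ is the direct sum of two copies of $(\Pauli_A+m_j^2)^{1/2}$. From $2\sqrt{\pi\lambda}=\int_0^\infty(1-e^{-s\lambda})s^{-3/2}\,ds$ and $\sum_jc_j=0$, we obtain
\begin{equation}
\label{eq:T}
\tr_{\C^4}T_A=\frac1{2\sqrt\pi}\int_0^\infty\phi(s)\,\tr_{\C^2}\big(e^{-s\Pauli_A}-e^{-s\Pauli_0}\big)\frac{ds}{s^{3/2}},
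\end{equation}
where the integral converges in operator norm by~\eqref{eq:phi}. In view of Theorem~\ref{thm:def} and the trace formula, we only need to check that the corresponding integral of kernels converges absolutely and uniformly, since its sum is then a continuous kernel for~\eqref{eq:T}.

Take $u(t,z)=g_t(z-y)I_2$ in Lemma~\ref{lem:Duhamel}. For $t\leq1$, \eqref{eq:moments} gives
$$|(\partial_t+\Pauli_A)u|=\big|(2iA\cdot\nabla+|A|^2-\bssigma\cdot B)u\big|\leq C_A\,t^{-1/2}g_{2t}(z-y),$$
with a constant depending on $A$. By~\eqref{eq:conv}, we deduce that
$$|K_s(x,y)-g_s(x-y)I_2|\leq C_A\,s^{-1}\qquad\text{for }s\leq1.$$
For $s\geq1$, the same difference is uniformly bounded by Lemma~\ref{lem:kernel}. The required convergence follows from~\eqref{eq:phi}.
\end{proof}

\subsubsection*{Step 4: Computation for a constant field}

Let $B_0\in\R^3\setminus\{0\}$, $b_0:=|B_0|$, and let $x^\perp$ be the projection of $x$ on the plane orthogonal to $B_0$. Mehler's kernel with pole at the origin is
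$$M_{B_0}(t,x):=g_t(x)\,\frac{tb_0}{\sinh(tb_0)}\,e^{-\gamma(t)|x^\perp|^2/4}\,e^{t\bssigma\cdot B_0},\qquad\gamma(t):=b_0\coth(tb_0)-\frac1t.$$
For $B_0=0$ we set $M_0(t,x):=g_t(x)I_2$, $\gamma:=0$ and $x^\perp:=x$. The inequalities $1\leq u\coth u\leq1+u$ give $0\leq\gamma\leq b_0$.

\begin{lemma}[Constant field]
\label{lem:Mehler}
The function $M=M_{B_0}$ satisfies
\begin{gather}
\partial_tM=\Big(\Delta-\tfrac14|B_0\times x|^2+\bssigma\cdot B_0\Big)M,\qquad\nabla M=-\frac12\Big(\frac xt+\gamma\,x^\perp\Big)M,\label{eq:Meq}\\
|M(t,x)|\leq(1+2tb_0)\,g_t(x),\label{eq:Mbound}\\
\frac1{2\sqrt\pi}\int_0^\infty\phi(s)\big(\tr_{\C^2}M(s,0)-2g_s(0)\big)\frac{ds}{s^{3/2}}=\fvac(b_0).\label{eq:Mvalue}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $b_0>0$. The formula for $\nabla M$ is immediate. The function $M$ is the product of $e^{t\bssigma\cdot B_0}$, of the one-dimensional heat kernel in the direction of $B_0$, and of
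$$v=\frac{b_0}{4\pi\sinh(tb_0)}\,e^{-\kappa|x^\perp|^2/4},\qquad\kappa=b_0\coth(tb_0).$$
We have $\partial_tv=-(\kappa+\kappa'|x^\perp|^2/4)v$ and $\Delta v=-(\kappa-\kappa^2|x^\perp|^2/4)v$. Since $\kappa'+\kappa^2=b_0^2$ and $b_0|x^\perp|=|B_0\times x|$, this gives~\eqref{eq:Meq}.

The matrix $e^{t\bssigma\cdot B_0}$ has eigenvalues $e^{\pm tb_0}$. Thus~\eqref{eq:Mbound} follows from $\gamma\geq0$ and $ue^u/\sinh u=u+u\coth u\leq1+2u$. Finally,
$$\tr_{\C^2}M(s,0)=2(4\pi s)^{-3/2}\,sb_0\coth(sb_0),$$
which gives~\eqref{eq:Mvalue}.
\end{proof}

\subsubsection*{Step 5: Bound on the error}

The following estimate is proved in Section~\ref{sec:error}.

\begin{prop}[Freezing the magnetic field]
\label{prop:error}
There is a universal constant $C$ such that, for every regular $A$ and every $s>0$,
$$\int_{\R^3}\big|K_s(y,y)-M_{B(y)}(s,0)\big|\,dy\leq C(1+sb)^{7/2}\|\nabla B\|_{L^1}.$$
\end{prop}

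We take $B_0=B(y)$ in~\eqref{eq:Mvalue}, integrate over $y$ and subtract the result from~\eqref{eq:proper}. Tonelli's theorem and Proposition~\ref{prop:error} give
$$\bigg|\Fvac(A)-\int_{\R^3}\fvac\big(|B(y)|\big)\,dy\bigg|\leq C\|\nabla B\|_{L^1}\int_0^\infty|\phi(s)|\,(1+sb)^{7/2}\frac{ds}{s^{3/2}}.$$
By~\eqref{eq:phi} and $1+sb\leq(1+s)(1+b)$, the last integral is at most $C(1+b)^{7/2}$. This proves Theorem~\ref{thm:main}.\qed

\section{Bound on the error term: proof of Proposition~\ref{prop:error}}
\label{sec:error}

\subsubsection*{The approximate solution}

Fix $y\in\R^3$ and let $\theta_y(x):=\int_0^1x\cdot A(y+\tau x)\,d\tau$. Subtracting $\nabla\theta_y(x)$ from $A(y+x)=\int_0^1\partial_\tau\big(\tau A(y+\tau x)\big)\,d\tau$ gives the potential in the Poincar\'e gauge,
$$a_y(x):=A(y+x)-\nabla\theta_y(x)=\int_0^1B(y+\tau x)\times x\;\tau\,d\tau.$$
We split it as $a_y=a_y^0+r_y$, where
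$$a_y^0(x):=\tfrac12B(y)\times x,\qquad r_y(x):=\int_0^1\big(B(y+\tau x)-B(y)\big)\times x\;\tau\,d\tau.$$
We will use that
\begin{gather}
a_y\cdot x=0,\qquad a_y^0\cdot x^\perp=0,\qquad|a_y|,\,|a_y^0|\leq\tfrac12b|x|,\label{eq:a}\\
\div a_y(x)=\int_0^1x\cdot(\curl B)(y+\tau x)\,\tau^2\,d\tau.\label{eq:div}
\end{gather}
Here and below, $x^\perp$ and $\gamma$ are those of the constant field $B_0=B(y)$. Define
$$u_y(t,y+x):=e^{i\theta_y(x)}M_{B(y)}(t,x).$$
The derivatives of $\theta_y$ grow at most linearly, $\theta_y(0)=0$, and~\eqref{eq:Mbound} holds. So $u_y$ satisfies the assumptions of Lemma~\ref{lem:Duhamel}, and $u_y(s,y)=M_{B(y)}(s,0)$.

By~\eqref{eq:Pauli}, conjugation by $e^{i\theta_y}$ turns $\Pauli_A$ into the differential operator
$$-\Delta+2ia_y\cdot\nabla+i\div a_y+|a_y|^2-\bssigma\cdot B(y+x)$$
in the variable $x$. We apply it to $M=M_{B(y)}$ and use~\eqref{eq:Meq}. By~\eqref{eq:a}, the singular term $x/t$ drops out of the first order part, leaving $2ia_y\cdot\nabla M=-i\gamma\,(r_y\cdot x^\perp)M$. We arrive at
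\begin{equation}
\label{eq:residual}
\boxed{(\partial_t+\Pauli_A)u_y(t,y+x)=V_y(t,x)\,u_y(t,y+x),}
\end{equation}
where $V_y$ is the matrix
$$V_y=i\div a_y-i\gamma\,r_y\cdot x^\perp+r_y\cdot(a_y+a_y^0)-\bssigma\cdot\big(B(y+x)-B(y)\big).$$

\subsubsection*{Integration over the base point}

Since $0\leq\gamma\leq b$, \eqref{eq:a} implies
$$|V_y(t,x)|\leq|\div a_y(x)|+2b|x|\,|r_y(x)|+|B(y+x)-B(y)|.$$
We integrate over $y$ at fixed $x$. The inequality
$$\int_{\R^3}|B(y+\tau x)-B(y)|\,dy\leq\tau|x|\,\|\nabla B\|_{L^1}$$
controls the last two terms, and~\eqref{eq:div} controls the first one. Hence
$$\int_{\R^3}|V_y(t,x)|\,dy\leq C|x|\big(1+b|x|^2\big)\|\nabla B\|_{L^1}.$$
Together with~\eqref{eq:residual}, \eqref{eq:Mbound} and~\eqref{eq:moments}, this gives
$$\int_{\R^3}\big|(\partial_t+\Pauli_A)u_y(t,y+x)\big|\,dy\leq C\|\nabla B\|_{L^1}\,t^{1/2}(1+tb)^2g_{2t}(x).$$

It remains to apply Lemma~\ref{lem:Duhamel} to $u_y$ on the diagonal, to write $z=y+x$, and to integrate over $y$ first. Using~\eqref{eq:conv}, we obtain
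\begin{align*}
&\int_{\R^3}\big|K_s(y,y)-M_{B(y)}(s,0)\big|\,dy\\
&\qquad\leq C\|\nabla B\|_{L^1}\int_0^st^{1/2}(1+tb)^2\int_{\R^3}\big(g_{s-t}(x)+b^{3/2}\big)g_{2t}(x)\,dx\,dt\\
&\qquad\leq C\|\nabla B\|_{L^1}\,s^{3/2}(1+sb)^2\big(s^{-3/2}+b^{3/2}\big)\\
&\qquad\leq C\|\nabla B\|_{L^1}(1+sb)^{7/2}.
\end{align*}
All the constants in this section are universal, so Proposition~\ref{prop:error} is proved.\qed

\end{document}
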